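\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathcal E}
\def\p{\partial}
\def\e{\epsilon}
\def\RCD{\mathrm{RCD}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Non-uniqueness in Gel'fand's problem]{Non-uniqueness in Gel'fand's inverse problem under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two non-isomorphic complete Ricci limit spaces whose heat kernels coincide on an open set for all times. The spaces have the same distance and different measures, and their volume entropies can be different. We also show that partial boundary spectral data do not determine a compact $\RCD(K,N)$ manifold with boundary, and that on a closed $\RCD(K,N)$ manifold wave data do not determine the measure of the domain of influence.
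\end{abstract}

\maketitle

\section{Introduction}

This paper shows that a lower bound on the Ricci curvature is not enough for uniqueness in Gel'fand's inverse problem. The problem asks if a space is determined by its heat kernel on an open subset, or by related wave or spectral data. Our examples are measured Gromov--Hausdorff limits of smooth manifolds with a common lower Ricci bound, or convex subsets of such limits.

For smooth Riemannian manifolds the answer is affirmative in great generality. The Boundary Control method \cite{B,BK}, together with Tataru's unique continuation theorem \cite{T}, gives uniqueness for compact manifolds with data on a part of the boundary \cite{KK,KKL}, and for complete manifolds, compact or not, with data on an open subset \cite{HLOS}. Honda and Lu \cite{HL} recently asked if the local heat kernel determines a Ricci limit space, and more generally a compact $\RCD(K,N)$ space, up to a measure-preserving isometry. We show that the two smooth theorems just quoted are both false in the $\RCD(K,N)$ class. The precise relation to the question in \cite{HL} is explained after Theorem \ref{th_closed}.

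Let us fix the terminology. An $\RCD(K,N)$ space is a metric measure space with Ricci curvature at least $K$ and dimension at most $N$ in the synthetic sense; see \cite[Section 2]{HL} for the definition. By a {\it Ricci limit space} we mean a pointed measured Gromov--Hausdorff limit of complete Riemannian manifolds that have the same dimension and a common lower Ricci bound, their volume measures being multiplied by constants. Two metric measure spaces are {\it isomorphic} if there is a measure-preserving isometry between them. We write $d_g$ and $dV_g$ for the distance and the volume measure of a continuous Riemannian metric $g$.

Our main result says that non-uniqueness can be produced by an arbitrarily localized change of any manifold that has bounded curvature and a non-constant positive harmonic function.

\begin{Theorem}\label{th_main}
Let $(M,g_0)$ be a smooth, complete, connected Riemannian manifold of dimension $n\ge 6$ whose curvature tensor and each of its covariant derivatives are bounded. Let $w_0$ be a non-constant positive harmonic function on $M$, and let $O\subset M$ be open and non-empty. Then there are a continuous metric $g$, a measure $m$ with continuous positive density, a smooth function $w>0$ and a non-empty open set $V\subset O$ with the following properties.
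\begin{itemize}
\item[(a)] Outside a compact subset of $O$, $g=g_0$, $m=dV_{g_0}$ and $w$ is a constant multiple of $w_0$. Moreover, $w=1$ on $V$.
\item[(b)] The spaces $X_1=(M,d_g,m)$ and $X_2=(M,d_g,w^2m)$ are Ricci limit spaces. For each $N>n$ there is $K\in\R$ such that both are $\RCD(K,N)$.
\item[(c)] Their heat kernels satisfy
\[
p_1(x,y,t)=p_2(x,y,t),\quad x,y\in V,\ t>0.
\]
\item[(d)] $X_1$ and $X_2$ are not isomorphic, even if one of the measures is multiplied by a constant.
\end{itemize}
\end{Theorem}

The ambiguity is visible at large scales. Recall that the volume entropy of a metric measure space is $\lim_{\rho\to\infty}\rho^{-1}\log m(\mathbb B_\rho)$, where $\mathbb B_\rho$ is the ball of radius $\rho$ about a fixed point.

\begin{Corollary}\label{cor_entropy}
For each $n\ge 6$ there are two Ricci limit spaces, homeomorphic to $\R^n$, that have the same heat kernel on a non-empty open set, and whose volume entropies are $n-1$ and $2(n-1)$.
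\end{Corollary}

We have two results for compact spaces. The first concerns boundary spectral data.

\begin{Theorem}\label{th_boundary}
Let $N>n\ge6$. There are $K\in\R$, a compact $n$-manifold $D$ with two boundary components, a continuous metric $g$ on $D$, and a one-parameter family of measures $m_s$, all smooth near $\p D$, such that the following holds. The spaces $(D,d_g,m_s)$ are pairwise non-isomorphic $\RCD(K,N)$ spaces with the same Dirichlet eigenvalues. The measures $m_s$, and suitable orthonormal bases of Dirichlet eigenfunctions, are independent of $s$ near one boundary component $S$. In particular, the Neumann traces of the eigenfunctions on $S$ are independent of $s$.
\end{Theorem}

The second concerns the source-to-solution map
\[
\Lambda_V^{2T}F=v|_{(0,2T)\times V},\quad F\in L^2((0,2T)\times V),
\]
where $(\p_t^2-\Delta)v=F$, the initial data of $v$ vanish, and $\Delta$ is the Laplacian of the metric measure space. In the smooth setting, data of this type determine the measure of the domain of influence; see \cite{O} for the boundary version.

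\begin{Theorem}\label{th_closed}
Let $N>n\ge6$ and $0<\vartheta<1$. There are $K\in\R$, a continuous metric $g$ on the $n$-torus, two measures that agree on a non-empty open set $V$, and $T>\vartheta\max_x d_g(x,V)$ such that the following holds. Both metric measure spaces are $\RCD(K,N)$ Ricci limit spaces and have the same map $\Lambda_V^{2T}$, but the set $\{x;\ d_g(x,V)<T\}$ has different measures in them.
\end{Theorem}

Let us state what we do not prove. Problem B of \cite{HL} is posed for compact spaces, with the heat kernel known for all times and with no Dirichlet condition. That case is not settled here. Our mechanism cannot reach it, since harmonic functions on such spaces are constant. Theorem \ref{th_main} shows that the answer is negative without compactness, and Theorem \ref{th_closed} shows that the local statement on which a layer stripping proof would rest is false. In all our examples it is the measure, and not the distance, that fails to be determined.

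On the positive side, uniqueness is known for limits of closed manifolds with bounded Ricci curvature, bounded diameter and injectivity radius bounded from below \cite{AKKLT}, and for collapsed limits with bounded sectional curvature and diameter \cite{KLLY}. Honda and Lu prove it for compact $\RCD(K,N)$ spaces having an open, weakly convex subset of full measure that is a weighted Lipschitz Riemannian manifold. They also note that dumbbells give counterexamples if no curvature bound is imposed. We know of no earlier example of non-uniqueness under a lower Ricci bound.

The closest earlier work is that of Daud\'e, Kamran and Nicoleau \cite{DKN}. They observed that a harmonic function violating unique continuation yields conformal metrics with the same partial Calder\'on data at frequency zero, and they applied this to Miller's H\"older continuous example. We use the same observation in the form of a Doob transform, which changes the measure and works at all frequencies. The difficulty is to make it compatible with a curvature bound for both measures, and with a prescribed harmonic function $w_0$.

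Our harmonic function is built by exchanging Fourier modes, as in the work of Pli\'s \cite{P} and Miller \cite{Mi}; see also \cite{Ma,F,KLP}. We confine the non-Lipschitz part of the coefficients to thin tubes of codimension at least three. The negative curvature in the tubes is then removed by a time change. The effect of time changes on Ricci bounds is studied in \cite{S,HS}, and they are used to absorb negative curvature of Kato class in \cite{CMT}. Let us mention also that Deng and Zhao \cite{DZ} showed that strong unique continuation can fail on $\RCD$ spaces.

Section 2 collects the facts that we need on weighted manifolds, Doob transforms and time changes. Section 3 constructs a model on a cylinder. In Section 4 we glue the model into a given manifold and prove Theorem \ref{th_main} and Corollary \ref{cor_entropy}. Section 5 contains the proofs of Theorems \ref{th_boundary} and \ref{th_closed}.

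\section{Preliminaries}

\subsection{Weighted manifolds}

A {\it structure} on a connected smooth $n$-manifold $M$ is a pair $(g,m)$, where $g$ is a complete continuous Riemannian metric and $m$ is a measure with continuous positive density. Its Dirichlet form is the closure of
\[
\E_m(v)=\int_M|dv|_g^2\,dm,
\]
defined first on compactly supported Lipschitz functions. We denote the generator by $\Delta_m$. If $m=\rho\,dx$ in coordinates, the integrand is $A\nabla v\cdot\nabla v\,dx$, where $A=\rho g^{-1}$. We call $A$ the {\it conductivity}. The conductivity and the measure can be prescribed independently, and harmonic functions depend only on the conductivity.

Every structure in this paper is a uniform limit of smooth ones, in the sense that the ratios of the metrics and of the measures tend to one uniformly. Comparison with the smooth structures shows that $\E_m$ is twice the Cheeger energy of $(M,d_g,m)$, and that $dV_g$ is the $n$-dimensional Hausdorff measure. Thus $\Delta_m$ is the Laplacian of the metric measure space.

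For a smooth structure with $m=e^{-f}dV_g$ and for $N>n$, we write
\[
\Ric_N=\Ric+\Hess f-\frac{df\otimes df}{N-n}.
\]
We will use the following known results.
\begin{itemize}
\item[(R1)] A smooth structure with $\Ric_N\ge Kg$ is $\RCD(K,N)$ \cite{EKS}.
\item[(R2)] The $\RCD(K,N)$ condition passes to pointed measured Gromov--Hausdorff limits \cite{EKS,GMS}.
\item[(R3)] In an $\RCD(K,N)$ space, the closure of an open convex set whose boundary has measure zero is $\RCD(K,N)$ \cite[Proposition 7.7]{AMS}.
\item[(R4)] Solutions of the wave equation for $\Delta_m$ propagate with speed at most one with respect to $d_g$. This follows from the Davies--Gaffney estimate; see \cite{Si}.
\end{itemize}

\subsection{The Doob transform}

The following identity is classical.

\begin{Lemma}\label{lem_doob}
Let $(g,m)$ be a structure, let $w>0$ be smooth, and suppose that $\Delta_mw=qw$ in the weak sense, with $q$ bounded. Then $v\mapsto wv$ is a unitary map from $L^2(w^2m)$ to $L^2(m)$, and it conjugates $\Delta_{w^2m}$ to $\Delta_m-q$. If $q=0$, then the heat kernels satisfy
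\begin{equation}\label{kernels}
p_{w^2m}(x,y,t)=\frac{p_m(x,y,t)}{w(x)w(y)}.
\end{equation}
\end{Lemma}
\begin{proof}
The map is unitary, and it is a bijection on compactly supported Lipschitz functions. For such a function $v$,
\[
|d(wv)|_g^2=w^2|dv|_g^2+\langle dw,d(wv^2)\rangle_g.
\]
Integration gives $\E_{w^2m}(v)=\E_m(wv)+\int q(wv)^2dm$. The claims follow by taking closures.
\end{proof}

\subsection{Time change}

The next estimate is a version of the formulas in \cite{S,HS,CMT}. Its point is that the second derivatives of $\phi$ enter only through one scalar term, whose sign we can control.

\begin{Lemma}\label{lem_time}
Let $A$, $\phi$ and $w>0$ be smooth on an open subset of $\R^n$, with $A$ symmetric and $1/2\le A\le2$. Set
\[
g=e^{2\phi}A^{-1},\qquad m=w^2e^{2\phi}dx.
\]
Then for $N>n$ there is $C=C(n,N)$ such that
\[
\Ric_N\ge-\big(\dv(A\nabla\phi)+C\mathcal Q\big)A^{-1},
\]
where $\mathcal Q=|\p^2A|+|\p A|^2+|\p\phi|^2+|\p^2\log w|+|\p\log w|^2$.
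\end{Lemma}
\begin{proof}
Let $h=A^{-1}$ and $f_0=-2\log w-\frac12\log\det A$. Then $m=e^{-f}dV_g$ with $f=f_0+(n-2)\phi$. The formulas for a conformal change are
\begin{align*}
\Ric_g&=\Ric_h-(n-2)(\Hess_h\phi-d\phi\otimes d\phi)-(\Delta_h\phi+(n-2)|d\phi|_h^2)h,\\
\Hess_gf&=\Hess_hf-d\phi\otimes df-df\otimes d\phi+\langle d\phi,df\rangle_hh.
\end{align*}
When they are added, $\Hess_h\phi$ cancels, and we obtain
\begin{align*}
\Ric_g+\Hess_gf={}&\Ric_h+\Hess_hf_0-(\Delta_h\phi-\langle d\phi,df_0\rangle_h)h\\
&-(n-2)d\phi\otimes d\phi-d\phi\otimes df_0-df_0\otimes d\phi.
\end{align*}
Here $\Delta_h\phi-\langle d\phi,df_0\rangle_h=\dv(A\nabla\phi)+2A\nabla\log w\cdot\nabla\phi$. Apart from $\dv(A\nabla\phi)h$, every term on the right is $O(\mathcal Q)$, and so is $df\otimes df$.
\end{proof}

\section{Local construction on a cylinder}

Let $n\ge6$ and $\T=\R/2\pi\mathbb Z$. We write the points of the cylinder $\mathcal C=\R\times\T^{n-1}$ as $(r,x,y)$, with $x=(x_1,x_2)\in\T^2$ and $y\in\T^{n-3}$. In this section $\dv$, $\nabla$ and $\Delta$ are Euclidean. Our aim is the following model.

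\begin{Proposition}\label{prop_model}
There are $R>1$, a continuous, symmetric, positive definite matrix field $A$, a continuous function $0\le\phi\le1$ and a smooth function $u$ on $\mathcal C$ with the following properties.
\begin{itemize}
\item[(i)] $A=I$ for $r\le-R$ and for $r\ge0$, and $1/2\le A\le2$ for $r\ge-1$. The matrix $A-I$ has non-zero entries only in the $x$-block. The function $\phi$ is independent of $x$ and is supported in $\{-1\le r\le0\}$.
\item[(ii)] $\dv(A\nabla u)=0$ weakly. Moreover, $u=e^{-r}\cos x_1$ for $r\le-R$, $u=0$ for $r\ge0$, and $u$ has zero mean in $x$.
\item[(iii)] $A$ and $\phi$ are smooth for $r\ne0$, and $A=I$, $\phi=0$ near $\{r=-1/j\}$ for all large integers $j$.
\item[(iv)] For every $\Lambda>0$, the function
\[
\dv(A\nabla\phi)+\Lambda\big(|\p^2A|+|\p A|^2+|\p\phi|^2\big)
\]
is bounded from above on $\{r\ne0\}$.
\end{itemize}
\end{Proposition}

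We fix smooth functions $\chi,\theta:\R\to[0,1]$ such that $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, $\theta=1$ on $(-\infty,1/2]$ and $\theta=0$ on $[1,\infty)$.

\subsection{Exchanging two modes}

A small mode can be switched on or off in the presence of a large one, at the cost of a small change in the conductivity. Formulas of the following kind underlie the examples in \cite{Mi,Ma,F,KLP}.

\begin{Lemma}\label{lem_switch}
Let $\{a,b\}=\{1,2\}$, let $k,l$ be positive integers, and let $P>0$, $Q$, $E$ be smooth functions of $(r,y)$. Write $\alpha=kx_a$, $\beta=lx_b$ and $u=P\cos\alpha+Q\cos\beta$. Let $B$ be the symmetric matrix whose only non-zero entries are in the $x$-block and are given by
\[
B^{aa}=\frac{E}{k^2P}\Big(\cos\alpha\cos\beta-\frac{2Q}{P}\sin^2\beta\Big),\qquad
B^{ab}=B^{ba}=\frac{2E}{klP}\sin\alpha\sin\beta.
\]
Then $\dv(B\nabla u)=-E\cos\beta$.
\end{Lemma}
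\begin{proof}
The components of $B\nabla u$ in the directions $x_a$ and $x_b$ are
\[
-k^{-1}E\sin\alpha\cos\alpha\cos\beta\quad\text{and}\quad-2l^{-1}E\sin^2\alpha\sin\beta,
\]
and the others vanish. The divergence is $-E(\cos2\alpha+2\sin^2\alpha)\cos\beta$.
\end{proof}

We will apply the lemma with a diagonal conductivity $A_0$ that is independent of $x$ and differs from $I$ only in the $x$-block. If $P\cos\alpha$ is a solution for $A_0$ and
\begin{equation}\label{def_E}
E=\Delta Q-l^2A_0^{bb}Q,
\end{equation}
then $\dv((A_0+B)\nabla u)=0$.

\subsection{Guided modes}

Let $j_0$ be a large even integer. For $j\ge j_0$ we set
\[
r_j=-1/j,\quad h_j=r_{j+1}-r_j,\quad \e_j=j^{-1/2},\quad \delta_j=j^{-4},\quad \ell_j=j^{-20},\quad k_j=j^{21}.
\]
Note that $j^{-2}/2\le h_j\le j^{-2}$. Below, the constants $C$ and $C_\alpha$ are independent of $j$ and $j_0$.

On the layer $I_j=\{r_j\le r\le r_{j+1}\}$ we use the variable
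\[
\sigma=10(r-r_j)/h_j\in[0,10],
\]
and we write $c_j=r_j+h_j/2$. Let $Z_j\subset\T^{n-3}$ be the image of the lattice $2\pi\delta_j\mathbb Z^{n-3}$, and let $\varrho_j(y)$ be the distance from $y$ to $Z_j$. Fix $\xi\in C_0^\infty((1,9))$ with $0\le\xi\le1$ and $\xi=1$ on $[2,8]$, and define
\[
a_j(r,y)=1-\e_j\,\xi(\sigma)\,\theta(\varrho_j/\ell_j)\quad\text{on }I_j,\qquad a_j=1\quad\text{elsewhere}.
\]
Thus $a_j=1$ outside the union of thin tubes
\[
\mathcal T_j=\{1\le\sigma\le9,\ \varrho_j\le\ell_j\}\subset I_j.
\]

We now define positive functions $\psi_j(r,y)$. Let $\psi_{j_0}=e^{-k_{j_0}r}$. Fix a non-zero function $F(r)\ge0$ in $C_0^\infty((-3,-2))$. For $j\ge j_0$, let $\psi_{j+1}$ be a positive multiple of the unique $H^1$ solution of
\[
(-\Delta+k_{j+1}^2a_j)\psi=F\quad\text{on }\R\times\T^{n-3}.
\]
It is smooth, positive by the maximum principle, and invariant under $Z_j$ by uniqueness. We denote the mean in $y$ by a bar, and fix the multiples inductively by
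\[
\bar\psi_{j+1}(c_j)=\bar\psi_j(c_j)=:b_j.
\]

On $r>-2$ the function $\bar\psi_j$ is positive, convex and square integrable, and hence decreasing. On $r\ge r_j$ it solves $\bar\psi_j''=k_j^2\bar\psi_j$, so that
\begin{equation}\label{free_decay}
\bar\psi_j(r)=b_je^{-k_j(r-c_j)},\quad r\ge r_j.
\end{equation}
Since $k_{j+1}\ell_j\ge1$, all derivatives of $a_j$ are uniformly bounded after rescaling lengths by $k_{j+1}$. Harnack's inequality and interior estimates on balls of radius $1/k_j$ therefore give
\begin{equation}\label{derivatives}
|\p^\alpha\psi_j|\le C_\alpha k_j^{|\alpha|}\psi_j,\quad r\ge-1.
\end{equation}
In particular $|\nabla\log\psi_j|\le Ck_j$. Together with the periodicity in $y$, this implies
\begin{equation}\label{oscillation}
|\log\psi_j(r,y)-\log\psi_j(r,y')|\le Cj^{17},\quad r\ge-1.
\end{equation}

The tubes make $\psi_{j+1}$ decay more slowly than $\psi_j$ in $I_j$, although its frequency is higher. This is the content of the next lemma.

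\begin{Lemma}\label{lem_crossing}
If $j_0$ is large enough, then in $I_j$ we have
\[
\psi_{j+1}\le e^{-j^{18}}\psi_j\quad\text{for }3\le\sigma\le4,\qquad
\psi_j\le e^{-j^{18}}\psi_{j+1}\quad\text{for }6\le\sigma\le7.
\]
\end{Lemma}
\begin{proof}
Let $\mu^2$, $\mu>0$, be the lowest eigenvalue of
\[
-\Delta_y+k_{j+1}^2\big(1-\e_j\theta(\varrho_j/\ell_j)\big)
\]
on $\T^{n-3}$, and let $\omega>0$ be its eigenfunction with $\int\omega\,dy=1$. The test function $\theta(2\varrho_j/\ell_j)$ gives
\[
\mu^2\le k_{j+1}^2(1-\e_j)+C\ell_j^{-2}\le k_j^2(1-\e_j+C/j).
\]
The function $G(r)=\int\psi_{j+1}\omega\,dy$ is positive and satisfies $G''=\mu^2G$ for $2\le\sigma\le8$. Let $3\le\sigma\le7$ and $z=h_j/10$. Then
\[
0<G(r\pm z)=G(r)\cosh\mu z\pm\mu^{-1}G'(r)\sinh\mu z,
\]
and consequently, for large $j$,
\[
|G'/G|\le\mu\coth\mu z\le\mu+1/z\le(1-\e_j/3)k_j.
\]
Using (\ref{free_decay}) and (\ref{oscillation}), we get for $3\le\sigma\le7$
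\begin{align*}
|\log(\psi_{j+1}/b_j)|&\le(1-\e_j/3)k_j|r-c_j|+Cj^{17},\\
|\log(\psi_j/b_j)+k_j(r-c_j)|&\le Cj^{17}.
\end{align*}
On both intervals in the statement $|r-c_j|\ge h_j/10$. The logarithm of the ratio to be estimated is thus at most $-\e_jk_jh_j/30+Cj^{17}$. As $\e_jk_jh_j\ge j^{37/2}/2$, the claim follows.
\end{proof}

\subsection{Construction of $A$ and $u$}

Write $x_{[j]}=x_1$ for odd $j$ and $x_{[j]}=x_2$ for even $j$. In $I_j$, let $A_0$ be the identity matrix with its diagonal entry in the direction $x_{[j+1]}$ replaced by $a_j$. Both
\[
u_j=\psi_j\cos(k_jx_{[j]})\quad\text{and}\quad u_{j+1}=\psi_{j+1}\cos(k_{j+1}x_{[j+1]})
\]
are solutions for $A_0$ in $I_j$. For the first one this holds because it is independent of $x_{[j+1]}$. We define
\[
u=(1-\chi(\sigma-6))u_j+\chi(\sigma-3)u_{j+1}\quad\text{in }I_j.
\]
Near $r=r_j$ we have $u=u_j$ and $A_0=I$, so the definitions on adjacent layers match.

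For $3\le\sigma\le4$ we apply Lemma \ref{lem_switch} with $P=\psi_j$ and $Q=\chi(\sigma-3)\psi_{j+1}$. For $6\le\sigma\le7$ we apply it with $P=\psi_{j+1}$ and $Q=(1-\chi(\sigma-6))\psi_j$. In both cases $E$ is given by (\ref{def_E}), and each of its terms contains a derivative of $\chi$. Hence $B$ extends smoothly by zero to the rest of $I_j$. By (\ref{derivatives}) and Lemma \ref{lem_crossing},
\begin{equation}\label{B_small}
|\p^\alpha B|\le C_\alpha j^{21(|\alpha|+2)}e^{-j^{18}}\quad\text{in }I_j.
\end{equation}
We set $A=A_0+B$ in $I_j$, and fix $j_0$ so large that $1/2\le A\le2$ in all the layers. Then $\dv(A\nabla u)=0$ there, and $A\to I$ uniformly as $r\uparrow0$. Moreover, (\ref{B_small}) and the definition of $a_j$ give
\begin{equation}\label{A_curvature}
|\p^2A|+|\p A|^2\le C\big(1+\e_j\ell_j^{-2}1_{\mathcal T_j}\big)\quad\text{in }I_j.
\end{equation}

For $r\ge0$ we set $A=I$ and $u=0$. Let us check that $u$ is smooth across $r=0$. For $j>j_0$, the monotonicity of $\bar\psi_j$ gives $\bar\psi_j\le b_{j-1}$ in $I_j$. By (\ref{free_decay}),
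\[
b_j\le e^{-k_jh_j/2}b_{j-1},\qquad\text{and hence}\qquad b_j\le b_{j_0}e^{-j^{19}/4}.
\]
By Lemma \ref{lem_crossing} at $\sigma=3$ and monotonicity, we have also $\bar\psi_{j+1}\le b_{j-1}$ for $\sigma\ge3$. Now (\ref{derivatives}) and (\ref{oscillation}) yield
\[
|\p^\alpha u|\le C_\alpha k_j^{|\alpha|}e^{Cj^{17}}b_{j-1}\quad\text{in }I_j,
\]
and the right-hand side tends to zero for each $\alpha$. Thus $u$ is smooth. The field $A\nabla u$ is continuous, vanishes for $r\ge0$, and is divergence free for $r<0$. Hence $u$ is a weak solution across $r=0$.

It remains to extend $A$ and $u$ to $r\le r_{j_0}$. One more exchange brings the frequency down to one, which is needed for the gluing in Section 4. Write $k=k_{j_0}$. Choose a smooth function $\lambda(r)>0$ with $\lambda=1/2$ for $r\le-5$, $\lambda=k$ for $r\ge-1$, and $(1/\lambda)'>-1$. Let $\psi$ solve $\psi'=-\lambda\psi$, with $\psi=e^{-kr}$ for $r\ge-1$. Then
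\[
a=\frac{\psi''}{k^2\psi}=\frac{\lambda^2-\lambda'}{k^2}
\]
is positive, equals $1$ for $r\ge-1$, and equals $1/(4k^2)$ for $r\le-5$. Let $A_0$ be the identity matrix with its diagonal entry in the direction $x_2$ replaced by $a$. Both $\psi\cos kx_2$ and $e^{-r}\cos x_1$ are solutions for $A_0$. For $c>0$ and $R>8$ we set
\[
u=\chi(r+R-1)\,\psi\cos kx_2+(1-\chi(r+6))\,c\,e^{-r}\cos x_1,\quad r\le r_{j_0}.
\]
We apply Lemma \ref{lem_switch} on the two intervals where the cut-offs vary. On $[-6,-5]$ we take $P=\psi$, and the correction $B$ is $O(c)$. On $[-R+1,-R+2]$ we take $P=ce^{-r}$, and $B\to0$ as $R\to\infty$ for fixed $c$, since $\psi$ is a multiple of $e^{-r/2}$ there. Choosing first $c$ small and then $R$ large, we make $A=A_0+B$ positive definite.

For $r\le-R+1$ the function $u$ is independent of $x_2$. We may therefore change $a$ there, keeping it smooth and positive, so that $a=1$ for $r\le-R$. Finally we divide $u$ by $c$ on the whole of $\mathcal C$. This proves the claims on $A$ and $u$ in (i)--(iii).

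\subsection{Construction of $\phi$}

Fix $\zeta\in C_0^\infty((0,10))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1,9]$. In $I_j$ we define
\[
\phi=\gamma\,\zeta(\sigma)^4\,\theta(\varrho_j/\delta_j)\,v,
\]
where
\[
\gamma=\e_j^{1/2},\qquad H=\ell_j^2+\varrho_j^2,\qquad v=\ell_j^{1/2}H^{-1/4}\le1.
\]
Outside the layers we set $\phi=0$. Then $\phi$ is continuous and has the properties in (i) and (iii). By (i), $\dv(A\nabla\phi)=\Delta\phi$.

Let us prove (iv). Fix $\Lambda$. The coefficients are smooth on any finite union of layers, so it is enough to consider large $j$, and we assume that $\Lambda\gamma\le1/2$.

Suppose first that $\varrho_j\ge\delta_j/2$. There $v\le C(\ell_j/\delta_j)^{1/2}=C\delta_j^2$, and each derivative of $\phi$ costs a factor of at most $C/\delta_j$. Thus the first two derivatives of $\phi$ are uniformly bounded. By (\ref{A_curvature}), so are those of $A$.

Suppose now that $\varrho_j\le\delta_j/2$, so that $\phi=\gamma\zeta^4v$ and $H\le\delta_j^2$. As $n-3\ge3$,
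\[
-\Delta_yv=\frac vH\Big(\frac{n-3}2-\frac{5\varrho_j^2}{4H}\Big)\ge\frac v{4H},\qquad|\nabla_yv|^2\le\frac{v^2}{4H}.
\]
Moreover, $|\p_r^2(\zeta^4)|+|\p_r(\zeta^4)|^2\le Ch_j^{-2}\zeta^2$. Hence
\[
-\Delta\phi-\Lambda|\p\phi|^2\ge\gamma v\Big(\frac{\zeta^4}{8H}-Ch_j^{-2}\zeta^2\Big)\ge\frac{\gamma v\zeta^4}{16H}-CHh_j^{-4}.
\]
The last term is bounded, since $Hh_j^{-4}\le\delta_j^2h_j^{-4}\le16$. On $\mathcal T_j$ we have $\zeta=1$, $v\ge1/2$ and $H\le2\ell_j^2$. Therefore
\[
-\Delta\phi-\Lambda|\p\phi|^2\ge\tfrac1{64}\e_j^{1/2}\ell_j^{-2}1_{\mathcal T_j}-C.
\]
As $\e_j\to0$, the first term on the right dominates $\Lambda$ times the unbounded term in (\ref{A_curvature}) for large $j$. This gives (iv) and completes the proof of Proposition \ref{prop_model}.

\section{Global construction}

The {\it model structure} on $\mathcal C$ is
\begin{equation}\label{model}
g=e^{2\phi}A^{-1},\qquad m=e^{2\phi}\,dr\,dx\,dy.
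\end{equation}
Its conductivity is $A$, so $u$ is harmonic for it.

\subsection{Curvature bounds}

\begin{Lemma}\label{lem_rcd}
Let $(g,m)$ be a structure on an $n$-manifold $M$ that contains a copy of $U=\{|r|\le1\}\subset\mathcal C$. Suppose that the structure is given by (\ref{model}) on $U$ and is smooth away from $\{r=0\}$. Let $w>0$ be smooth on $M$. Suppose that outside a compact set $m=dV_g$, and that $\Ric$, $d\log w$ and $\Hess\log w$ are bounded there.

Then $(M,d_g,w^2m)$ is a Ricci limit space, and for each $N>n$ it is $\RCD(K,N)$ for some $K$. The constant $K$ depends on $w$ only through bounds on the first two derivatives of $\log w$.
\end{Lemma}
\begin{proof}
For large $J$, define $(g_J,m_J)$ by replacing $A$ and $\phi$ with $I$ and $0$ in $\{-1/J\le r\le0\}$. These structures are smooth by (iii) of Proposition \ref{prop_model}, and they converge uniformly to $(g,m)$.

Consider the tensor $\Ric_N$ of $(g_J,w^2m_J)$. On $U$ it is bounded from below uniformly in $J$, by Lemma \ref{lem_time} and (iv) of Proposition \ref{prop_model}. Outside $U$ it is independent of $J$, and it is bounded by the assumptions. Thus $\Ric_N\ge Kg_J$ with $K$ independent of $J$. Now (R1) and (R2) give the $\RCD(K,N)$ condition.

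To realize the space as a Ricci limit we use the warped products of Lott \cite{L}. Take $N=n+2$, write $w^2m_J=e^{-f}dV_{g_J}$, and equip $M\times S^2$ with the complete metric
\[
g_J+\eta^2e^{-f}g_{S^2},\quad\eta>0.
\]
Its Ricci tensor has no mixed terms. It equals $\Ric_{n+2}$ on horizontal vectors, and on vertical unit vectors it equals
\[
\eta^{-2}e^f+\tfrac12\Delta_{g_J}f-\tfrac12|df|_{g_J}^2.
\]
Outside a fixed compact set the last two terms are bounded independently of $J$. On that set the whole expression is positive if $\eta=\eta_J$ is small enough, and we may assume that $\eta_J\to0$. So the warped products have a common lower Ricci bound.

The projection to $M$ is a Riemannian submersion that pushes the volume measure forward to $4\pi\eta_J^2w^2m_J$. The diameters of its fibers tend to zero locally uniformly. Hence the warped products, with their measures divided by $4\pi\eta_J^2$, converge to $(M,d_g,w^2m)$.
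\end{proof}

\subsection{Gluing the model into a manifold}

\begin{proof}[Proof of Theorem \ref{th_main}]
By unique continuation on $(M,g_0)$, there is $o\in O$ with $dw_0(o)\ne0$. Dividing $w_0$ by a constant, we may assume that $w_0(o)=1$.

We begin by choosing coordinates adapted to $w_0$. Near $o$ the level set $\{w_0=1\}$ is diffeomorphic to an open subset of $\R^{n-1}$, and so it contains a two-sided embedded torus $\T^{n-2}$. Let $(Z,x_2,y)$ be tubular coordinates for this torus in the level set, the torus being $\{Z=0\}$. Extend them to be constant along the gradient lines of $w_0$, and set $X=w_0-1$.

Let $A_M$ be the conductivity of $(g_0,dV_{g_0})$ in the coordinates $(X,Z,x_2,y)$, and let $e_X$ be the first coordinate vector. Then $A_M\nabla X=\nu e_X$ with $\nu>0$. As $X$ is harmonic, $\nu$ is independent of $X$. Replacing $Z$ by $\int_0^Z\nu\,dZ$ makes $\nu=1$. We obtain $\tau>0$ and an open set
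\[
\mathcal N=\{X^2+Z^2<\tau^2\}\times\T^{n-2},
\]
relatively compact in $O$, on which
\begin{equation}\label{flux}
w_0=1+X,\qquad A_M\nabla X=e_X.
\end{equation}

Next we transfer the model to $\mathcal N\setminus\{X=Z=0\}$ by using the polar coordinates
\[
X+iZ=\kappa e^{-r+ix_1}.
\]
Here $\kappa>0$ is so small that $\kappa e^R<\tau$ and $\kappa|u|<1$ for $r\ge-R$. Let $A_{\mathcal C}$ be the conductivity of the model in the coordinates $(X,Z,x_2,y)$. For $r\le-R$ we have $\kappa u=X$. Also, by the conformal invariance of the Dirichlet integral in two variables,
\[
A_{\mathcal C}=\operatorname{diag}\big(1,1,(X^2+Z^2)^{-1}I\big),\quad r\le-R.
\]
In particular $A_{\mathcal C}\nabla X=e_X$ there.

Choose a smooth function $0\le\beta\le1$, compactly supported in $\mathcal N\setminus\{X=Z=0\}$, with $\beta=1$ for $-R\le r\le2$. Let $(g,m)$ be the structure on $M$ whose conductivity and measure are
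\[
\beta A_{\mathcal C}+(1-\beta)A_M\qquad\text{and}\qquad\beta e^{2\phi}dr\,dx\,dy+(1-\beta)dV_{g_0}.
\]
Define $w=1+\kappa u$ in $\mathcal N$, with $w=1$ on $\{X=Z=0\}$, and $w=w_0$ outside $\mathcal N$. By (\ref{flux}), $w=w_0$ in $\mathcal N\cap\{r\le-R\}$. Thus $w$ is smooth and positive. With $V=\{0<r<1\}$, claim (a) holds.

The function $w$ is harmonic for $(g,m)$. Indeed, in $\mathcal N\cap\{r\le-R\}$ its flux is $e_X$, whatever the value of $\beta$. For $-R\le r\le2$ the structure is the model. For $r\ge0$, and on $\{X=Z=0\}$, the function $w$ is constant. Its flux is continuous across the interfaces between these regions. Now (c) follows from (\ref{kernels}), since $w=1$ on $V$.

For (b), pull $g_0$ back by the exponential map at an arbitrary point to a ball of fixed small radius. By the curvature assumptions, the resulting metrics have uniformly bounded derivatives and are uniformly elliptic. Harnack's inequality and interior estimates show that $d\log w_0$ and $\Hess\log w_0$ are bounded on $M$. Thus Lemma \ref{lem_rcd} applies with both the weights $1$ and $w$.

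Finally, suppose that an isometry $\Phi$ of $(M,d_g)$ satisfies $\Phi_*m=c\,w^2m$ for a constant $c>0$. It preserves the Hausdorff measure $dV_g$ and maps compact sets to compact sets. As $m=dV_g$ outside a compact set, we get $cw_0^2=1$ outside a compact set. The manifold $M$ is not compact, since it carries a non-constant harmonic function. So $w_0$ is constant on a non-empty open set, and hence on $M$. This contradiction proves (d).
\end{proof}

\subsection{Perturbations of the hyperbolic space}

\begin{proof}[Proof of Corollary \ref{cor_entropy}]
We apply Theorem \ref{th_main} to the hyperbolic space $\mathbb H^n$, with $O$ a ball and $w_0=e^{-(n-1)b}$. Here $b$ is a Busemann function that vanishes at a base point, and $w_0$ is a Poisson kernel. As $g=g_0$ outside $O$, the difference $d_g-d_{g_0}$ is bounded. The entropies can therefore be computed with the hyperbolic balls $\mathbb B_\rho$ and the measures $dV_{g_0}$ and $w_0^2dV_{g_0}$. The first entropy is $n-1$.

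On $\mathbb B_\rho$ we have $w_0\le e^{(n-1)\rho}$, and $w_0$ has mean value one. Moreover, $\mathbb B_\rho$ contains a unit ball on which $w_0\ge e^{(n-1)(\rho-2)}$. Hence
\[
C^{-1}e^{2(n-1)\rho}\le\int_{\mathbb B_\rho}w_0^2\,dV_{g_0}\le Ce^{2(n-1)\rho},\quad\rho\ge2,
\]
and the second entropy is $2(n-1)$.
\end{proof}

\section{Compact examples}

In this section $(g,m)$ is the model structure (\ref{model}) and $V=\{0<r<1\}$. For $L>R+2$ we define
\[
w_s=1+s\,\chi(r+L)\,u,\qquad m_s=w_s^2m,\qquad0\le s\le s_0,
\]
where $s_0=s_0(L)>0$ is so small that $w_s\ge1/2$. Then $w_s=1$ on $V$ and for $r\le-L$. Moreover, $\Delta_mw_s=q_sw_s$, where $q_s$ is smooth and supported in $\{-L\le r\le-L+1\}$.

\begin{proof}[Proof of Theorem \ref{th_boundary}]
By Lemma \ref{lem_rcd}, the spaces $(\mathcal C,d_g,m_s)$ are $\RCD(K,N)$ with $K$ independent of $s$. Let
\[
D=\{-R-1\le r\le1\},\qquad S=\{r=1\}.
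\]
The metric is a product for $r\le-R$ and for $r\ge0$. Hence, if a curve leaves a slab $\{a\le r\le b\}$ that contains its end points, with $a\le-R$ and $b\ge0$, then truncating its $r$-coordinate makes it strictly shorter. It follows that the interior of $D$ is convex. By (R3), the spaces $(D,d_g,m_s)$ are $\RCD(K,N)$.

On $D$ we have $q_s=0$. The identity in the proof of Lemma \ref{lem_doob}, applied to functions supported in the interior of $D$, shows that multiplication by $w_s$ conjugates the Dirichlet Laplacian of $m_s$ to that of $m$. Thus the eigenvalues agree. If $(\varphi_i)$ is an orthonormal basis of eigenfunctions for $m$, then $(\varphi_i/w_s)$ is one for $m_s$, and the two bases coincide on $V$.

Finally, $u$ has zero mean in $x$ and the density of $m$ is independent of $x$. Therefore
\[
m_s(D)=m(D)+s^2\int_Du^2\,dm.
\]
This is strictly increasing in $s$, so the spaces are pairwise non-isomorphic.
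\end{proof}

\begin{proof}[Proof of Theorem \ref{th_closed}]
We identify the two ends of $\{-L\le r\le L\}$ to obtain an $n$-torus. The structure and the functions $w_s$ descend to it, and Lemma \ref{lem_rcd} applies. Set $T=L-1$. By (i) of Proposition \ref{prop_model}, $|dr|_g=e^{-\phi}\le1$. Thus the support of $q_s$ is at distance at least $T$ from $V$. The curves along which only $r$ varies show that $\max_xd_g(x,V)\le L+2$. Hence $T>\vartheta\max_xd_g(x,V)$ for large $L$.

Let $F\in L^2((0,2T)\times V)$, and let $v_0$ and $v_s$ be the corresponding waves for $m$ and $m_s$. By Lemma \ref{lem_doob} and the identity $w_sF=F$, the function $z=w_sv_s-v_0$ has vanishing initial data and satisfies
\[
(\p_t^2-\Delta_m+q_s)z=-q_sv_0.
\]
By (R4), the right-hand side vanishes for $t\le T$. It is also supported at distance at least $T$ from $V$. The operator on the left is conjugate, by multiplication with $w_s$, to the wave operator of $(g,m_s)$. A second application of (R4) gives $z=0$ on $(0,2T)\times V$. As $w_s=1$ on $V$, the two maps $\Lambda_V^{2T}$ coincide.

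The measure $m_s(\{x;\ d_g(x,V)<T\})$ is a quadratic polynomial in $s$. Its leading coefficient is positive for large $L$, since the set then contains $\{-R-1\le r\le-R\}$, where $u=e^{-r}\cos x_1$. We can therefore choose $s\in(0,s_0]$ so that this measure differs from its value at $s=0$.
\end{proof}

\end{document}
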